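\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Perf}{\overline{\mathcal{A}}_6}
\newcommand{\Esix}{\mathsf{E}_6}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divi}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
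\newtheorem{rem}[thm]{Remark}

\title{Holomorphic tensors and the holonomy of $\calA_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Beauville--Bogomolov type of the moduli space $\calA_6$ of principally polarized abelian sixfolds, which has Kodaira dimension zero by a recent theorem of Wang. We prove that its minimal model has restricted holonomy $\SU(21)$, and is the quotient of an irreducible Calabi--Yau variety by an involution. This yields the complete list of holomorphic tensors on $\calA_6$, and a sharp bound for the vanishing order of vector-valued Siegel cusp forms of genus six.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Moduli of abelian varieties and Kodaira dimension}
Let $\HH_g$ be the Siegel space, and let $\calA_g=\Sp(2g,\ZZ)\backslash\HH_g$ be the coarse moduli space of principally polarized complex abelian varieties of dimension $g$. It is unirational for $g\le5$ (see \cite{dss} for the history), and of general type for $g\ge7$ by the work of Tai \cite{tai}, Freitag \cite{freibook} and Mumford \cite{mum}.

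The remaining space $\calA_6$ has dimension $21$. Dittmann, Salvati Manni and Scheithauer \cite{dss} used the Leech lattice to construct a cusp form $F$ of genus $6$ and weight $14$ such that
\[
\eta:=F\cdot\Big(\bigwedge_{i\le j}d\tau_{ij}\Big)^{\otimes2}
\]
is regular on every smooth projective model of $\calA_6$. Wang \cite{wang} has recently shown that $\eta$ generates the canonical ring. Thus $\calA_6$ is the only member of the series that has Kodaira dimension zero.

\subsection{Holomorphic tensors}
Pluricanonical forms are a special case of a larger collection of birational invariants. By a \emph{holomorphic tensor on $\calA_g$} we mean a global section of $(\Omega^1_X)^{\otimes r}$, where $X$ is any smooth projective model of $\calA_g$.

Their study goes back to Freitag \cite{frei78}, who disproved the unirationality of $\calA_g$ for infinitely many $g$ by constructing alternating tensors. Weissauer \cite{we83} restricted the degrees in which alternating tensors can occur. Tensors of other symmetry types were used by Freitag \cite{frei84}, Weissauer \cite{we86} and Tsuyumine \cite{tsu} to study subvarieties of $\calA_g$ for large $g$.

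For $g\le5$ there are no holomorphic tensors of positive degree, by unirationality, while for $g\ge7$ they are abundant. For $g=6$ Wang's theorem describes the pluricanonical ones. To our knowledge, the determination of all holomorphic tensors on $\calA_6$ has remained open.

\subsection{The minimal model and its type}
Wang also proved that $\calA_6$ has a unique minimal model $Y$. It has Picard number one, its canonical divisor has order two, and the divisor $\{F=0\}$ is exceptional over $Y$, with discrepancy $1/2$.

Recall that a finite surjective morphism of normal varieties is a \emph{quasi-\'etale cover} if it is \'etale in codimension one. Following \cite{gkp}, a projective variety $X$ with canonical singularities and $K_X\sim0$ is \emph{Calabi--Yau} if the smooth locus of every quasi-\'etale cover of $X$ has no non-zero holomorphic $p$-forms for $0<p<\dim X$. By the singular Beauville--Bogomolov theorem \cite{druel,ggk,hp}, some quasi-\'etale cover of $Y$ is a product of an abelian variety, Calabi--Yau varieties and irreducible symplectic varieties. To place $\calA_6$ in the classification of varieties of Kodaira dimension zero, one has to find these factors. They are governed by the holonomy of the Ricci-flat K\"ahler metric on $Y_\reg$ constructed in \cite{egz}.

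The properties of $Y$ listed above do not decide the question. For example, the seventh symmetric product of a smooth quintic threefold is also a $\QQ$-factorial terminal variety of dimension $21$ and Picard number one. Its canonical divisor has order two, and it has an exceptional divisor of discrepancy $1/2$. Yet its restricted holonomy is $\SU(3)^7$.

\subsection{Main results}
We show that for $\calA_6$ there is a single factor, and that it is Calabi--Yau.

\begin{mainthm}\label{thm:main}
Let $Y$ be the minimal model of $\calA_6$. The holonomy group of the Ricci-flat K\"ahler metric on $Y_\reg$ is
\[
\{h\in\Un(21)\colon \det h=\pm1\}.
\]
In particular the restricted holonomy group is $\SU(21)$, and the canonical double cover of $Y$ is a Calabi--Yau variety.
\end{mainthm}

The first application is the list of holomorphic tensors. Write $\mathbb S_\mu$ for the Schur functor attached to a partition $\mu$.

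\begin{maincor}\label{cor:tensors}
Let $X$ be a smooth projective model of $\calA_6$, and let $\mu=(\mu_1\ge\dots\ge\mu_{21}\ge0)$. Then
\[
H^0(X,\mathbb S_\mu\Omega^1_X)=
\begin{cases}
\CC\cdot\eta^m&\text{if $\mu=(2m,\dots,2m)$ for an integer $m\ge0$,}\\
0&\text{otherwise.}
\end{cases}
\]
In particular, $\calA_6$ carries a non-zero holomorphic tensor of degree $r$ if and only if $42$ divides $r$.
\end{maincor}

The second application concerns modular forms. By \cite[Theorem 1.1]{wang}, a scalar cusp form of genus $6$, weight $k$ and vanishing order $b$ satisfies $k\ge7b$, with equality only for multiples of powers of $F$. We extend this to all vector-valued weights.

\begin{maincor}\label{cor:slope}
Let $f\neq0$ be a vector-valued Siegel modular form for $\Sp(12,\ZZ)$, of weight $(k_1\ge\dots\ge k_6)$ and vanishing order $b>0$ at the boundary. Then
\[
k_1\ge7b.
\]
Equality holds if and only if $f$ is scalar-valued, $b$ is even, and $f$ is a constant multiple of $F^{b/2}$.
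\end{maincor}

Finally, $\calA_6$ cannot be obtained by a construction of Kummer type, or as a symmetric product of varieties with trivial canonical class.

\begin{maincor}\label{cor:quotients}
Let $M$ be a projective variety with canonical singularities and $K_M\equiv0$. Suppose that $M/G$ is birational to $\calA_6$ for some finite group $G$ of automorphisms of $M$. Then $M$ is singular, and it is not a product of two varieties of positive dimension.
\end{maincor}

The proof of Theorem \ref{thm:main} reads off the holonomy from two singular points of $Y$, both attached to the root lattice $\Esix$. The first is an abelian variety on which the Weyl group $W(\Esix)$ acts. The resulting tangent representation has an irreducible summand of dimension $20$, and this leaves only three possible decompositions. The second is a boundary point which is not a quotient singularity, and it rules out the flat case. Stabilizer representations also play a central role in the study of quotients of Calabi--Yau varieties by Koll\'ar and Larsen \cite{kl}. What makes them usable here is that our two points survive the minimal model program, and we deduce this from a single Fourier coefficient of $F$.

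\begin{rem}
We rely on Wang's preprint \cite{wang} and on a Fourier coefficient computed in \cite{dss}. Both of these involve computer calculations, and we need no further ones. We do not determine the fundamental group of $Y_\reg$, which does not enter the definition of a Calabi--Yau variety given above.
\end{rem}

\subsection{Structure of the paper}
Section \ref{sec:background} collects the results that we quote, and compares $Y$ with the perfect cone compactification. In Section \ref{sec:points} we construct the two special points. In Section \ref{sec:applications} we deduce Corollaries \ref{cor:tensors}, \ref{cor:slope} and \ref{cor:quotients} from Theorem \ref{thm:main}, which is then proven in Section \ref{sec:holonomy}.

\section{Modular forms and models of $\calA_6$}\label{sec:background}
Here we fix the notation and state the results of \cite{dss}, \cite{wang} and \cite{ggk} in the form in which they will be used. Throughout, $\Gamma=\Sp(12,\ZZ)$.

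\subsection{Siegel modular forms}
Let $\rho\colon\GL(6,\CC)\to\GL(V_k)$ be the irreducible representation of highest weight $k=(k_1\ge\dots\ge k_6)$. A \emph{modular form of weight $k$} is a holomorphic map $f\colon\HH_6\to V_k$ such that
\[
f(\gamma\tau)=\rho(c\tau+d)f(\tau)\qquad\text{for all }\gamma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\Gamma.
\]
It is scalar-valued when $k_1=\dots=k_6$. Put $q=\exp(2\pi i\tau_{66})$ and expand $f=\sum_{r\ge0}f_rq^r$, where the $f_r$ depend on the other entries of $\tau$. The \emph{vanishing order} of $f$ is the least $r$ with $f_r\not\equiv0$.

We identify the cotangent space of $\HH_6$ with
\[
S:=\Sym^2\CC^6,\qquad d\tau_{ij}\longleftrightarrow e_ie_j.
\]
If $V_k$ is a subrepresentation of $S^{\otimes r}$, then a modular form of weight $k$ defines a $\Gamma$-invariant tensor of degree $r$ on $\HH_6$.

\begin{lm}\label{lm:eigen}
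If $h\in\GL(6,\CC)$ has finite order and $h\ne\pm1$, then at least four eigenvalues of $\Sym^2h$ are different from $1$.
\end{lm}
\begin{proof}
This is clear if $h$ is scalar. Otherwise, order the eigenvalues $\zeta_i$ of $h$ so that $\zeta_1\ne\zeta_2$. For each $j\ge3$, at least one of $\zeta_1\zeta_j$ and $\zeta_2\zeta_j$ differs from $1$.
\end{proof}

An element $\gamma\neq\pm1$ of $\Gamma$ acts on the cotangent space at a fixed point through such a matrix $\Sym^2h$. Hence $\Gamma/\{\pm1\}$ acts freely outside an analytic subset of $\HH_6$ of codimension at least two.

\subsection{The form of weight $14$}
Let $Q$ be a Gram matrix of the root lattice $\Esix$, normalized so that roots have norm $2$.

\begin{thm}[{\cite[Theorem 4.2 and Section 5]{dss}}]\label{thm:dss}
There is a scalar cusp form of weight $14$ for $\Gamma$,
\[
F(\tau)=\sum_Ta(T)\exp(\pi i\tr(T\tau)),
\]
where $T$ runs over even integral symmetric matrices, such that:
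\begin{itemize}
\item[(i)] if $a(T)\ne0$, then $x^tTx\ge4$ for all non-zero $x\in\ZZ^6$;
\item[(ii)] $a(2Q)=1$;
\item[(iii)] the bicanonical form $\eta$ is regular on every smooth projective model of $\calA_6$.
\end{itemize}
\end{thm}

Statement (ii) is the entry in row $E_6(2)$ and column $\Lambda$ of the table in \cite[Theorem 4.2]{dss}. By (i) and (ii), the vanishing order of $F$ is $2$.

\subsection{The perfect cone compactification and the minimal model}
Let $\Perf$ be the perfect cone compactification \cite{amrt,sb}. It is a normal projective variety, and its boundary $D$ is a prime divisor. At a general point of $D$, the function $q$ and the $\tau_{ij}$ with $(i,j)\ne(6,6)$ are local coordinates, and $D=\{q=0\}$. We write $E\subset\Perf$ for the closure of $\{F=0\}\subset\calA_6$.

\begin{thm}[{\cite[Theorem 1.3]{wang}}]\label{thm:wang}
Up to isomorphism, $\calA_6$ has a unique projective $\QQ$-factorial terminal minimal model $Y$. Moreover:
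\begin{itemize}
\item[(i)] $Y$ has Picard number one, $2K_Y\sim0$, and $K_Y\not\sim0$;
\item[(ii)] the strict transform $D_Y$ of $D$ is a prime divisor, and $Y\setminus D_Y$ is identified with $\calA_6\setminus\{F=0\}$.
\end{itemize}
\end{thm}

We will need the identification in (ii) at boundary points as well.

\begin{lm}\label{lm:open}
The birational map $\varphi\colon\Perf\dashrightarrow Y$ restricts to an open immersion of $\Perf\setminus E$. The complement of its image has codimension at least two.
\end{lm}
\begin{proof}
By Theorem \ref{thm:wang}(ii), taking strict transforms is a bijection between the prime divisors of $\Perf\setminus E$ and those of $Y$.

Let $H$ be a general very ample divisor on $\Perf$, and let $H_Y=\varphi_*H$. The divisor $H_Y$ is effective and non-zero. It is therefore ample, because $Y$ is $\QQ$-factorial of Picard number one. Replacing $H$ by a multiple, we may assume that $H_Y$ is Cartier and very ample. Both varieties are normal, so inside the function field we have
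\[
H^0(\Perf,H)\subset H^0(\Perf\setminus E,H)=H^0(Y,H_Y).
\]
Thus, on $\Perf\setminus E$, the map $\varphi$ is given by a linear system which contains a very ample one, and so it is a locally closed immersion. Its image is dense, hence open. By the bijection above, the complement contains no divisor.
\end{proof}

From now on we regard $\Perf\setminus E$ as an open subset of $Y$.

\subsection{Ricci-flat metrics}
Let $X$ be a projective variety with canonical singularities and $K_X\equiv0$. An ample class on $X$ determines a Ricci-flat K\"ahler metric on $X_\reg$ by \cite{egz}. This construction commutes with pullback by quasi-\'etale covers \cite{ggk}. For $X=Y$ the metric is unique up to scale.

Denote by $\Hol$ the holonomy group at a point $x\in X_\reg$, and by $\Hol^\circ$ the restricted holonomy group. There are decompositions
\begin{equation}\label{eq:derham}
T_xX=V_0\oplus V_1\oplus\dots\oplus V_m,\qquad \Hol^\circ=H_1\times\dots\times H_m,
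\end{equation}
where $V_0$ is the space of $\Hol^\circ$-invariant vectors, and $H_i$ acts irreducibly on $V_i$ and trivially on the other summands \cite[Chapter IV, \S5]{kn}. The summands $V_1,\dots,V_m$ are unique up to order. They are therefore permuted by parallel transport. Locally on $X_\reg$ the $V_i$ form parallel, hence holomorphic, subbundles of the tangent bundle.

\begin{thm}[{\cite[Theorems A and B, Proposition D]{ggk}}]\label{thm:ggk}
In this situation the following hold.
\begin{itemize}
\item[(i)] Every holomorphic section of $T_X^{\otimes r}\otimes(\Omega^1_X)^{\otimes s}$ over $X_\reg$ is parallel.
\item[(ii)] For $i\ge1$ we have $n_i:=\dim V_i\ge2$, and $H_i$ is either $\SU(n_i)$ or, with $n_i$ even, the compact symplectic group in $\SU(n_i)$.
\item[(iii)] There is a quasi-\'etale cover $A\times X'\to X$, with $A$ an abelian variety, which over $X_\reg$ identifies the tangent space of $A$ with $V_0$ and that of $X'$ with $V_1\oplus\dots\oplus V_m$.
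\end{itemize}
\end{thm}

Statement (i) is the \emph{Bochner principle}. In (iii), recall that a quasi-\'etale cover is \'etale over the smooth locus, by purity. For the same reason, the holonomy group of any quasi-\'etale cover of $X$ contains $\Hol^\circ$.

\section{Two points attached to the lattice $\Esix$}\label{sec:points}
In this section we exhibit a boundary point and an interior point of $\Perf$ which lie outside $E$. By Lemma \ref{lm:open}, they describe the local structure of $Y$ at two of its points.

\subsection{The cone of $\Esix$}
Let $N$ be the lattice of integral symmetric $6\times6$ matrices. Its dual is the lattice of even symmetric matrices, with pairing $\langle T,B\rangle=\frac12\tr(TB)$. The characters of the torus $N_\CC/N$ are the functions $\chi^T(\tau)=\exp(\pi i\tr(T\tau))$.

Let $R=\{x\in\ZZ^6\colon x^tQx=2\}$ be the set of $72$ roots, and put
\[
\sigma:=\sum_{x\in R}\RR_{\ge0}\cdot xx^t\subset N_\RR.
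\]
The lattice $\Esix$ is perfect \cite{cs}, so $\sigma$ is a cone of dimension $21$ in the perfect cone decomposition. Matrices of rank one are extremal in the cone of all positive semidefinite matrices, so $\sigma$ has $36$ extremal rays. In particular it is not simplicial.

Let $U_\sigma$ be the affine toric variety of $\sigma$, and let $o\in U_\sigma$ be its torus-fixed point. The group $\GL(6,\ZZ)$ acts on $N$ by $B\mapsto wBw^t$, and the stabilizer $G_\sigma$ of $\sigma$ in $\GL(6,\ZZ)/\{\pm1\}$ is finite. By the construction of toroidal compactifications \cite{amrt}, the cone $\sigma$ determines a point $p\in\Perf$ together with an isomorphism of analytic germs
\begin{equation}\label{eq:germ}
(\Perf,p)\cong(U_\sigma,o)/G_\sigma.
\end{equation}

\begin{lm}\label{lm:unit}
The function $\chi^{-2Q}F$ extends holomorphically to a neighborhood of $o$ in $U_\sigma$, and takes the value $1$ at $o$. Consequently $p\notin E$.
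\end{lm}
\begin{proof}
Suppose that $a(T)\ne0$. By Theorem \ref{thm:dss}(i), for every root $x$ we have
\[
\langle T-2Q,xx^t\rangle=\tfrac12(x^tTx-4)\ge0.
\]
So $T-2Q$ lies in the dual cone of $\sigma$. Every term of the series
\[
\chi^{-2Q}F=\sum_Ta(T)\chi^{T-2Q}
\]
is thus regular on $U_\sigma$, and every term with $T\ne2Q$ vanishes at $o$.

Fix a positive definite real matrix $B_0$. The series converges absolutely at $iB_0$. On the region $\operatorname{Im}\tau\in B_0+\sigma$, each term is bounded in absolute value by its value at $iB_0$, so the convergence there is uniform. This region contains the intersection of the torus with a neighborhood of $o$. Hence the series defines a holomorphic function near $o$, whose value at $o$ is $a(2Q)=1$.

Since $\chi^{2Q}$ has no zeros on the torus, $F$ has no zeros at points of $\calA_6$ close to $p$.
\end{proof}

\subsection{A singularity which is not a quotient}

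\begin{prop}\label{prop:nonquotient}
The point $p\in Y$ is not a quotient singularity. In particular, no quasi-\'etale cover of $Y$ is smooth.
\end{prop}
\begin{proof}
We first check that $G_\sigma$ acts on $U_\sigma$ freely in codimension one. Let $1\ne w\in G_\sigma$. By Lemma \ref{lm:eigen}, the fixed locus of $w$ in the torus has codimension at least four. Suppose that $w$ fixes pointwise the toric divisor of a ray $\ell$. Then $w$ acts trivially both on $\ell$ and on $N_\RR/\RR\ell$. Having finite order, it acts trivially on $N_\RR$, which contradicts Lemma \ref{lm:eigen}. Thus, by \eqref{eq:germ}, the germ $(U_\sigma,o)$ is a quasi-\'etale cover of $(Y,p)$.

Now assume that $(Y,p)\cong(\CC^{21},0)/H$ for a finite linear group $H$. We may suppose that $H$ contains no pseudoreflections. Then $H$ is the local fundamental group of the smooth locus, and so $(U_\sigma,o)\cong(\CC^{21},0)/H'$ for a subgroup $H'\subset H$. It follows that every toric divisor of $U_\sigma$ is $\QQ$-Cartier at $o$. This forces $\sigma$ to be simplicial, which it is not.

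For the last claim, note that the complement of an analytic subset of codimension at least two in a ball is simply connected. A quasi-\'etale cover of a normal germ by a smooth germ is therefore Galois. Hence a variety with a smooth quasi-\'etale cover has only quotient singularities.
\end{proof}

\subsection{A point fixed by the Weyl group}
Let $W\subset\GL(6,\ZZ)$ be the Weyl group of $\Esix$, and let $W^+$ be its subgroup of elements of determinant one. We view $W$ as a subgroup of $\Gamma$, acting on $\HH_6$ by $\tau\mapsto w\tau w^t$.

We use the following classical facts \cite[p.~26]{atlas}. The group $W^+$ is simple of order $25920$, and its proper subgroups have index at least $27$. Its permutation representation on the $27$ pairs $\pm y$ of minimal vectors of the dual lattice $\Esix^*$ (the $27$ lines of a cubic surface) is the sum of irreducible complex representations of dimensions $1$, $6$ and $20$.

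\begin{prop}\label{prop:fixed}
There is a point $\tau_0\in\HH_6$ such that:
\begin{itemize}
\item[(i)] $\tau_0$ is fixed by $W^+$, and $F(\tau_0)\ne0$;
\item[(ii)] the representation of $W^+$ on $T_{\tau_0}\HH_6$ is the sum of two irreducible representations, of dimensions $1$ and $20$.
\end{itemize}
\end{prop}
\begin{proof}
(i) For $w\in W$ we have $w^tQw=Q$, and hence $wQ^{-1}w^t=Q^{-1}$. Thus $W$ fixes $isQ^{-1}$ for every $s>0$.

The matrix $\sum_{x\in R}xx^t$ is positive definite and $W$-invariant. Since $W$ acts irreducibly on $\CC^6$, this matrix is a positive multiple of $Q^{-1}$. So $Q^{-1}$ lies in the interior of $\sigma$, and the image of $isQ^{-1}$ in $U_\sigma$ tends to $o$ as $s\to\infty$. By Lemma \ref{lm:unit}, we can take $\tau_0=isQ^{-1}$ for any sufficiently large $s$.

(ii) The tangent space is the symmetric square of the reflection representation. The lattice $\Esix^*$ is perfect \cite{cs}, which means that the $27$ squares $y^2$ of its minimal vectors span this symmetric square. So the tangent representation is a quotient of dimension $21$ of the permutation representation described above.
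\end{proof}

\section{Holomorphic tensors and vector-valued modular forms}\label{sec:applications}
In this section we assume Theorem \ref{thm:main} and derive its three corollaries. Nothing proven here is used in Section \ref{sec:holonomy}.

\subsection{The list of tensors}

\begin{proof}[Proof of Corollary \ref{cor:tensors}]
The birational map $Y\dashrightarrow X$ is defined outside a subset of codimension at least two. Pulling back and extending across this subset gives an injection
\[
H^0(X,\mathbb S_\mu\Omega^1_X)\hookrightarrow H^0(Y_\reg,\mathbb S_\mu\Omega^1_Y).
\]
By the Bochner principle, the right-hand side embeds in the space of $\Hol$-invariant vectors of $\mathbb S_\mu(T_y^*Y)$, for any $y\in Y_\reg$.

This representation is irreducible under $\SU(21)$. It therefore has invariants only if it is one-dimensional, that is, if $\mu_1=\dots=\mu_{21}$. Since $\Hol$ contains an element of determinant $-1$, the common value must be even, say $2m$. In that case the space has dimension at most one, and it contains $\eta^m$ by Theorem \ref{thm:dss}(iii). The last assertion follows by decomposing $(\Omega^1_X)^{\otimes r}$ into Schur functors.
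\end{proof}

\subsection{From modular forms to tensors}
We now turn a power of a vector-valued form into a tensor with a small pole along $D$. The construction follows the method of Freitag and Weissauer \cite{frei84,we83,we86}, and uses the fact that an exterior product of the $d\tau_{ij}$ has at most a simple pole.

For $1\le u\le6$, let $S_u\subset S$ be spanned by the monomials $e_ie_j$ with $i\le u$, and put $p_u=\dim S_u$. The subspace $S_u$ is stable under upper triangular matrices. Hence the line $\bigwedge^{p_u}S_u\subset\bigwedge^{p_u}S$ is spanned by a highest weight vector. Counting the occurrences of each $e_i$, we find that its weight is
\[
\varpi_u=(\underbrace{7,\dots,7}_{u},\underbrace{u,\dots,u}_{6-u}).
\]
Put $n=420$. Given a weight $k$, define the integers
\begin{equation}\label{eq:mu}
m_u=\frac{n(k_u-k_{u+1})}{7-u}\quad(1\le u\le5),\qquad m_6=\frac{nk_1}{7}-\sum_{u=1}^5m_u.
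\end{equation}
Then $\sum_um_u\varpi_u=nk$, because the two sides have the same first entry and the same successive differences.

\begin{lm}\label{lm:tensor}
Let $f\ne0$ be a modular form of weight $k$ and vanishing order $b$, and assume that $m_6\ge0$. Then there is a non-zero $\Gamma$-invariant holomorphic tensor $t$ on $\HH_6$ such that:
\begin{itemize}
\item[(i)] $t$ takes values in a subrepresentation of a tensor power of $S$ isomorphic to $V_{nk}$;
\item[(ii)] at a general point of $D$, the order of $t$ along $D$ is at least $n(b-k_1/7)$.
\end{itemize}
\end{lm}
\begin{proof}
A tensor product of highest weight vectors is a highest weight vector. So there is an equivariant embedding
\[
\iota\colon V_{nk}\hookrightarrow\bigotimes_{u=1}^6\Big(\bigwedge\nolimits^{p_u}S\Big)^{\otimes m_u}.
\]
Let $\kappa\colon V_k^{\otimes n}\to V_{nk}$ be the Cartan projection. By the Borel--Weil theorem, $\kappa$ is the multiplication of sections of a line bundle on the flag variety. Hence $\kappa(v^{\otimes n})\ne0$ whenever $v\neq0$. The tensor $t=\iota\kappa(f^{\otimes n})$ is thus non-zero and $\Gamma$-invariant, and it satisfies (i).

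The coefficients of $t$ with respect to the $d\tau_{ij}$ are homogeneous polynomials of degree $n$ in the components of $f$, so they are divisible by $q^{nb}$. Among the $d\tau_{ij}$, only $d\tau_{66}=dq/(2\pi iq)$ has a pole along $D$, and it occurs at most once in each exterior factor. There are $\sum_um_u=nk_1/7$ such factors, which gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:slope}]
Multiplying $f$ by $F$ adds $14$ to every $k_i$ and $2$ to $b$. This affects neither $k_1-7b$ nor the assertion to be proven, and it increases $m_6$ by $2n$. We may therefore assume that $m_6\ge0$.

Suppose that $k_1\le7b$, and let $t$ be the tensor of Lemma \ref{lm:tensor}. It descends to the image in $\calA_6$ of the locus where $\Gamma/\{\pm1\}$ acts freely, and it is holomorphic at a general point of $D$. By Lemma \ref{lm:open}, it is then holomorphic on $Y_\reg$ outside a subset of codimension at least two, and hence on all of $Y_\reg$.

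By the Bochner principle $t$ is parallel, so it vanishes nowhere. In particular it does not vanish along $D_Y$, and Lemma \ref{lm:tensor}(ii) gives $k_1=7b$. This proves the inequality.

By Theorem \ref{thm:main}, the value of $t$ at a general point is fixed by the special unitary group of a Hermitian form on $S$. That group is Zariski dense in $\SL(S)$, which contains the image of $\SL(6,\CC)$. So $V_{nk}$ has a non-zero $\SL(6,\CC)$-invariant vector, and therefore $k_1=\dots=k_6=7b$.

Now $f^2/F^b$ is a rational function on $Y$. It is regular on $Y\setminus D_Y$ and has order zero along $D_Y$, so it is constant. If $b$ were odd, then $fF^{(1-b)/2}\bigwedge d\tau_{ij}$ would be a rational canonical form whose square is a constant multiple of $\eta$. As $\eta$ has trivial divisor on $Y$, this would contradict $K_Y\not\sim0$. Hence $b$ is even and $f$ is proportional to $F^{b/2}$. Conversely, the powers of $F$ give equality.
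\end{proof}

\subsection{Finite quotients}

\begin{proof}[Proof of Corollary \ref{cor:quotients}]
Let $\pi\colon M\to M/G$ be the quotient map, and let $R_\pi$ be its ramification divisor. The form $\eta$ is regular on a resolution of $M/G$, so its divisor on $M/G$ is effective. We have
\[
\divi(\pi^*\eta)=\pi^*\divi(\eta)+2R_\pi,
\]
and the left-hand side is numerically trivial. Thus $R_\pi=0$ and $\divi(\eta)=0$. It follows that $\pi$ is quasi-\'etale and that $\eta$ trivializes $2K_{M/G}$. Since $\eta$ is regular on a resolution, $M/G$ has canonical singularities.

A $\QQ$-factorial terminalization of $M/G$ exists by \cite[Corollary 1.4.3]{bchm}. It is a minimal model of $\calA_6$, so it is isomorphic to $Y$. The resulting birational morphism $Y\to M/G$ contracts no curve, because $Y$ has Picard number one. It is therefore an isomorphism, and $M$ is a quasi-\'etale cover of $Y$.

By Proposition \ref{prop:nonquotient}, $M$ is singular. If $M$ were a non-trivial product, the projection onto the tangent bundle of one factor would be a non-scalar holomorphic endomorphism of the tangent bundle of $M_\reg$. By the Bochner principle and Theorem \ref{thm:main} it would commute with $\SU(21)$, which is impossible.
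\end{proof}

\section{The holonomy group}\label{sec:holonomy}
In this section we prove Theorem \ref{thm:main}. We consider the decomposition \eqref{eq:derham} for $X=Y$. The point $\tau_0$ reduces the problem to three cases, and we then exclude the two in which $V_0\neq0$.

\subsection{The decomposition near $\tau_0$}

\begin{prop}\label{prop:cases}
One of the following holds:
\begin{itemize}
\item[(a)] $\dim V_0=21$ and $m=0$;
\item[(b)] $\dim V_0=1$, $m=1$ and $\dim V_1=20$;
\item[(c)] $V_0=0$, $m=1$ and $\dim V_1=21$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\tau_0$ be as in Proposition \ref{prop:fixed}. Choose a small $W^+$-invariant ball $B\subset\HH_6$ around $\tau_0$ on which $F$ has no zeros. The quotient map gives a $W^+$-invariant holomorphic map
\[
\pi\colon B\longrightarrow\calA_6\setminus\{F=0\}\subset Y.
\]
Let $B^*\subset B$ be the set of points with trivial stabilizer in $\Gamma/\{\pm1\}$. Its complement is analytic of codimension at least two, so $B^*$ is connected and simply connected. Moreover $\pi\colon B^*\to Y_\reg$ is a local biholomorphism.

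The decomposition \eqref{eq:derham} is defined locally on $Y_\reg$, uniquely up to the order of $V_1,\dots,V_m$. Since $B^*$ is simply connected, its pullback is a global decomposition into holomorphic subbundles
\[
T_{B^*}=\calV_0\oplus\calV_1\oplus\dots\oplus\calV_m.
\]
As $\pi$ is $W^+$-invariant, the group $W^+$ preserves $\calV_0$ and permutes $\calV_1,\dots,\calV_m$. By Theorem \ref{thm:ggk}(ii) we have $m\le10$. Since $W^+$ has no proper subgroup of index less than $27$, it preserves each $\calV_i$.

Let $P_i$ be the projection of $T_{B^*}$ onto $\calV_i$. In the coordinates $\tau_{jl}$ it is a matrix of holomorphic functions on $B^*$, so it extends holomorphically to $B$. By continuity, the identities
\[
P_iP_j=\delta_{ij}P_i,\qquad\sum_iP_i=1,\qquad\tr P_i=\dim V_i
\]
hold at $\tau_0$, and $P_i(\tau_0)$ commutes with $W^+$. Hence $T_{\tau_0}\HH_6$ is a direct sum of subrepresentations of $W^+$ of dimensions $\dim V_0,\dots,\dim V_m$.

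By Proposition \ref{prop:fixed}(ii), either a single one of these dimensions is non-zero, or exactly two are, and they equal $1$ and $20$. Since $\dim V_i\ge2$ for $i\ge1$, only the three listed cases remain.
\end{proof}

\subsection{Excluding an abelian factor}

\begin{prop}\label{prop:noflat}
Cases {\rm(a)} and {\rm(b)} of Proposition \ref{prop:cases} do not occur.
\end{prop}
\begin{proof}
Let $\gamma\colon A\times X'\to Y$ be the cover of Theorem \ref{thm:ggk}(iii). In case (a) the variety $X'$ is a point. Then $A$ is a smooth quasi-\'etale cover of $Y$, contrary to Proposition \ref{prop:nonquotient}.

In case (b) the variety $A$ is an elliptic curve. The spaces $V_1$ form a globally defined subbundle of corank one of the tangent bundle of $Y_\reg$. Its pullback by $\gamma$ is tangent to the fibers $\{a\}\times X'$. Since $\gamma$ is \'etale over $Y_\reg$, this subbundle defines a non-singular foliation of $Y_\reg$.

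For $a\in A$ consider the prime divisor $L_a=\gamma(\{a\}\times X')$. If $L_a$ passes through a point $y\in Y_\reg$, then it contains the germ of the leaf through $y$, which is a hypersurface. Hence two of the divisors $L_a$ that meet in $Y_\reg$ are equal.

Since $\gamma$ is finite, we can choose $a$ and $a'$ with $L_a\ne L_{a'}$. These divisors are $\QQ$-Cartier and ample by Theorem \ref{thm:wang}. Their intersection is thus non-empty of pure codimension two, and by the above it lies in the singular locus of $Y$. But a terminal variety is smooth in codimension two \cite[Corollary 5.18]{km}, so we have a contradiction.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:cases} and \ref{prop:noflat}, we are in case (c). Since $21$ is odd, Theorem \ref{thm:ggk}(ii) gives $\Hol^\circ=\SU(21)$.

Thus $\SU(21)\subset\Hol\subset\Un(21)$, and $\Hol$ is determined by its image under the determinant. A non-zero section of $2K_Y$ is parallel by the Bochner principle, so this image is contained in $\{\pm1\}$. If it were trivial, then $Y_\reg$ would carry a non-zero parallel canonical form. Such a form is holomorphic and nowhere vanishing, which contradicts $K_Y\not\sim0$. Hence $\Hol=\{h\in\Un(21)\colon\det h=\pm1\}$.

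Finally, let $Z\to Y$ be the double cover defined by $2K_Y\sim0$. It is irreducible because $K_Y\not\sim0$. It is quasi-\'etale, so $Z$ has canonical singularities, and $K_Z\sim0$ by construction. Any quasi-\'etale cover $Z'$ of $Z$ is a quasi-\'etale cover of $Y$, so its holonomy group contains $\SU(21)$. This group has no non-zero invariants in $\bigwedge^p\CC^{21}$ for $0<p<21$. By the Bochner principle, $Z'_\reg$ has no non-zero holomorphic $p$-forms in this range. Therefore $Z$ is Calabi--Yau.
\end{proof}

\end{document}
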